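# A short proof of convergence for transport–JKO splitting with degenerate diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Adams, Duong and dos Reis on the convergence of a splitting scheme for degenerate, non-local Fokker–Planck equations. The convex functions $(1+|x|^2)^2/(R+1+|x|^2)$ are Lyapunov functions for both halves of the scheme, uniformly in $R$. This observation replaces the coupled moment–entropy estimates of earlier proofs and gives compactness in $W_2$ at the same time. It also allows potentials of quadratic growth. An appendix, not used in the proof, shows that the mode of convergence is sharp.

## 1. The theorem

Let $\mathcal P_2$ be the set of probability measures on $\mathbb R^d$ with finite second moment, with the Wasserstein distance $W_2$. Let $\mathcal P_2^r$ be the subset of absolutely continuous measures, which we identify with their densities. Write
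$$\langle\varphi,\mu\rangle=\int\varphi\,d\mu,\qquad H(\mu)=\int\mu\log\mu,\qquad \mathcal F(\mu)=\langle f,\mu\rangle+H(\mu).$$
The equation is
$$\partial_t\rho+\operatorname{div}(\rho\, b[\rho])=\operatorname{div}\big(A(\nabla\rho+\rho\nabla f)\big),\qquad\rho(0)=\rho_0,$$
where $A$ is a constant symmetric positive semidefinite matrix. We assume that, for some $K$ and all $\mu,\nu\in\mathcal P_2$:

- **(F)** $f\in C^1(\mathbb R^d)$, $f\ge0$ and $|\nabla f(x)|\le K(1+|x|)$.
- **(B1)** $b[\mu]\in W^{1,1}_{\rm loc}$, $\operatorname{div}b[\mu]=0$ and $|b[\mu](x)|\le K(1+|x|)$.
- **(B2)** $\|b[\nu]-b[\mu]\|_{L^2(\nu)}\le K\,W_2(\nu,\mu)$.

This is Assumption 2.1 of [ADR], except that $f$ is required there to be Lipschitz.

**The scheme.** Let $h=T/N$, $t_n=nh$ and $A_h=A+hI$. Let $W_{c_h}$ be the optimal transport cost for $c_h(x,y)=A_h^{-1}(x-y)\cdot(x-y)$. Set $\rho^0=\rho_0$. Given $\rho^n$, let $X^n_s$ be the flow of $b[\rho^n]$, and put
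$$\tilde\rho^{n+1}=(X^n_h)_\#\rho^n,\qquad \rho^{n+1}=\operatorname*{argmin}_{\nu\in\mathcal P_2^r}\Big\{\frac1{2h}W_{c_h}(\tilde\rho^{n+1},\nu)+\mathcal F(\nu)\Big\}.$$
For $t\in[t_n,t_{n+1})$, with $T$ included in the last interval, the three interpolants are
$$\rho_h(t)=\rho^{n+1},\qquad\tilde\rho_h(t)=\tilde\rho^{n+1},\qquad\rho_h^\dagger(t)=(X^n_{t-t_n})_\#\rho^n.$$
For $h\ge0$ put
$$L_h\varphi=\operatorname{div}(A_h\nabla\varphi)-A_h\nabla f\cdot\nabla\varphi.$$

**Theorem 1.** *Assume (F), (B1) and (B2), and let $\rho_0\in\mathcal P_2^r$ satisfy $\mathcal F(\rho_0)<\infty$. Every sequence of steps $h\to0$ has a subsequence along which, for some curve $\rho:[0,T]\to\mathcal P_2^r$:*

1. *$\rho_h(t)$, $\tilde\rho_h(t)$ and $\rho^\dagger_h(t)$ converge to $\rho(t)$ weakly in $L^1(\mathbb R^d)$, for every $t\in[0,T]$.*
2. *They converge to $\rho(t)$ in $W_2$, uniformly in $t\in[0,T]$.*
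3. *The curve $\rho$ is a weak solution: for all $\varphi\in C_c^\infty([0,T]\times\mathbb R^d)$,*
$$\langle\varphi(T),\rho(T)\rangle-\langle\varphi(0),\rho_0\rangle=\int_0^T\big\langle\partial_t\varphi+b[\rho(t)]\cdot\nabla\varphi+L_0\varphi,\ \rho(t)\big\rangle\,dt .$$

In particular, the whole family converges whenever the weak solution is unique.

Theorem 1 contains the main result, Theorem 2.4, of [ADR] (we follow the arXiv version). The statement there leaves the words "subsequence" and "weakly" implicit, but its proof uses both. Lemma 3.13 is proved "taking subsequences if necessary", and the next paragraph explains that the $L^1$ assertion means weak $L^1(\mathbb R^d)$ convergence. Our appendix shows that the theorem is false if either word is removed. The weak formulation used in [ADR] is the case $\varphi(T)=0$ of assertion 3.

## 2. Previous proofs and what is new

The variational step, its first variation and its energy inequality are due to Jordan, Kinderlehrer and Otto [JKO]. Carlier and Laborde [CL] introduced this splitting, its three interpolants and the consistency identity in Step 5 below, for isotropic and possibly nonlinear diffusion. Adams, Duong and dos Reis [ADR] treated degenerate $A$, and I know of no other proof in that generality. The recent paper [BCDQ] obtains strong $L^1$ compactness for a related kinetic scheme, whose conservative part is free transport.

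All these proofs derive the moment bound from the energy inequality. In [ADR] this creates a loop: the moments are bounded by the transport costs, the costs by the drop in entropy, and that drop by the moments. The resulting nonlinear inequality is solved on a short time interval, and the argument is then restarted. These a priori estimates occupy Lemmas 3.2 and 3.7–3.12.

**The new step is to bound the moments first, without the energy inequality.** For a convex test function, the Taylor remainder in the JKO step has a favourable sign and can be dropped. What remains is a linear one-step inequality. Lyapunov functions are a classical tool for Fokker–Planck equations; here one family of them works directly on the discrete scheme. This has three consequences.

- **The loop disappears.** The energy estimate becomes a telescoping sum. The proof needs no nonlinear bootstrap, restart, Benamou–Brenier formula or geodesic interpolation, and one compactness argument serves all three interpolants.
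- **The same inequality gives compactness in $W_2$.** The proof of [ADR, Lemma 3.13] needs this, but the bounds established there do not imply it. For example, if $\gamma$ is a Gaussian and $|e|=1$, the densities $(1-R^{-2})\gamma+R^{-2}\gamma(\cdot-Re)$ have bounded second moment and entropy, but no $W_2$-limit point as $R\to\infty$.
- **The potential $f$ may grow quadratically.** This covers the quadratic potentials in [ADR, §§5.1 and 5.4], which are not Lipschitz.

## 3. Proof of Theorem 1

### Standard facts

Let $H_+(\mu)=\int\mu\log_+\mu$. We use the following results.

- **Flows** [DL, Theorem III.1]. A field satisfying (B1) has a unique flow $(X_s)$. It is a group of Lebesgue-measure-preserving maps such that $s\mapsto X_s(x)$ is an integral curve for a.e. $x$. In particular, push-forward by $X_s$ preserves $H$ and $H_+$.
- **Transport** [V, Chapter 4], [AGS, Proposition 7.1.5]. For a continuous nonnegative cost, optimal couplings exist, and the optimal cost is narrowly lower semicontinuous. The space $(\mathcal P_2,W_2)$ is complete, and a subset on which $|x|^2$ is uniformly integrable is relatively compact.
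- **Dunford–Pettis.** A tight family of probability densities with $H_+$ bounded is weakly relatively sequentially compact in $L^1$.

Minimising over $r\ge0$ shows that $r\log r+r|x|+e^{-|x|}\ge0$. Hence
$$H(\mu)\ge H_+(\mu)-\langle|x|,\mu\rangle-\textstyle\int e^{-|x|}dx.\tag{1}$$

The scheme is well defined by the usual direct method, which we recall. We have $\langle|x|^2,\nu\rangle\le2\langle|x|^2,\mu\rangle+2\|A_h\|W_{c_h}(\mu,\nu)$. With (1), this bounds the second moment and $H_+$ along a minimising sequence. A subsequence converges weakly in $L^1$, and its first moments converge. The transport cost and $\langle f,\cdot\rangle$ are lower semicontinuous along it. So is $H$, because $r\log r+r|x|+e^{-|x|}$ is nonnegative and convex in $r$. The limit is therefore a minimiser, and it is unique by strict convexity.

Below, $h\le1$ is small. The constants $C$ depend only on $d,K,T,\|A\|$ and on upper bounds for $\langle|x|^2,\rho_0\rangle$ and $\mathcal F(\rho_0)$. In Step 5 they also depend on the test function.

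For $1\le n\le N$, let $(Y_n,Z_n)$ be a $c_h$-optimal coupling of $(\tilde\rho^n,\rho^n)$, and put
$$\delta_n^2=\mathbb E|Z_n-Y_n|^2\le\|A_h\|\,W_{c_h}(\tilde\rho^n,\rho^n).$$

### Step 1. First variation

Let $\eta$ be a $C^1$ vector field with bounded derivative. For small $|s|$, the map $\mathrm{id}+s\eta$ is a diffeomorphism. The law of $Z_n+s\eta(Z_n)$ therefore lies in $\mathcal P_2^r$ and has entropy $H(\rho^n)-\mathbb E\log\det(I+sD\eta(Z_n))$. By the minimality of $\rho^n$, the function
$$s\mapsto\mathbb E\Big[\frac1{2h}c_h\big(Y_n,Z_n+s\eta(Z_n)\big)+f\big(Z_n+s\eta(Z_n)\big)-\log\det\big(I+sD\eta(Z_n)\big)\Big]$$
has a minimum at $s=0$. The $s$-derivative of the integrand is dominated by a multiple of $1+|Y_n|^2+|Z_n|^2$. Differentiating gives
$$\mathbb E\big[A_h^{-1}(Z_n-Y_n)\cdot\eta(Z_n)\big]=h\,\langle\operatorname{div}\eta-\nabla f\cdot\eta,\ \rho^n\rangle.\tag{2}$$
For $\varphi\in C^2$ with bounded Hessian, the choice $\eta=A_h\nabla\varphi$ yields
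$$\mathbb E\big[(Z_n-Y_n)\cdot\nabla\varphi(Z_n)\big]=h\,\langle L_h\varphi,\rho^n\rangle.\tag{3}$$

### Step 2. Moments and tails

Put
$$w=1+|x|^2,\qquad\Phi_R=\frac{w^2}{R+w}\quad(R\ge0).$$
The function $g(w)=w^2/(R+w)$ satisfies $0\le wg'\le2g$ and $0\le w^2g''\le2g$. Since $\nabla\Phi_R=2g'x$ and $\nabla^2\Phi_R=2g'I+4g''x\otimes x$, we get
$$(1+|x|)\,|\nabla\Phi_R|\le8\Phi_R,\qquad0\le\nabla^2\Phi_R\le12\,\frac{\Phi_R}{w}\,I\le12\,I.$$
Thus $\Phi_R$ is convex with bounded Hessian. By (B1) and (F),
$$|b[\mu]\cdot\nabla\Phi_R|+|L_h\Phi_R|\le C_0\Phi_R,$$
with $C_0$ independent of $R$, $h$ and $\mu$.

For the transport step, Grönwall's lemma gives
$$\Phi_R(X^n_s(x))\le e^{C_0s}\,\Phi_R(x)\quad\text{for a.e. }x\text{ and all }s\ge0.\tag{4}$$
For the JKO step, convexity and (3) give
$$\langle\Phi_R,\rho^n\rangle-\langle\Phi_R,\tilde\rho^n\rangle\le\mathbb E\big[(Z_n-Y_n)\cdot\nabla\Phi_R(Z_n)\big]\le C_0h\,\langle\Phi_R,\rho^n\rangle .$$
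All terms are finite because $\Phi_R\le w$. If $C_0h\le\frac12$, a full step therefore multiplies $\langle\Phi_R,\cdot\rangle$ by at most $e^{C_0h}/(1-C_0h)\le e^{3C_0h}$.

Let $\mathcal K$ be the set of all values of the three interpolants, for all such $h$. We have proved
$$\langle\Phi_R,\mu\rangle\le e^{3C_0T}\langle\Phi_R,\rho_0\rangle\qquad(\mu\in\mathcal K,\ R\ge0).\tag{5}$$
Taking $R=0$ bounds the second moments on $\mathcal K$. As $R\to\infty$, the right side tends to $0$ by dominated convergence, while $\Phi_R\ge w/2$ on $\{w\ge R\}$. So $|x|^2$ is uniformly integrable on $\mathcal K$, and **$\mathcal K$ is relatively compact in $W_2$.**

### Step 3. Energy

By (4) with $R=0$, for $0\le s\le h$ we have
$$|\partial_sX^n_s(x)|^2+|\partial_sf(X^n_s(x))|\le Cw(x).$$
Since second moments are bounded and the flow preserves $H$, it follows that
$$W_2\big(\rho^n,(X^n_s)_\#\rho^n\big)\le Ch,\qquad\mathcal F(\tilde\rho^{n+1})\le\mathcal F(\rho^n)+Ch.\tag{6}$$
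Comparing the minimiser $\rho^{n+1}$ with the competitor $\tilde\rho^{n+1}$ now gives
$$\mathcal F(\rho^{n+1})+\frac{\delta_{n+1}^2}{2h\|A_h\|}\le\mathcal F(\rho^n)+Ch.$$
On $\mathcal K$ we have $\mathcal F\ge H_+-C$, by (1) and (5). Summing over $n$, and recalling that the flow preserves $H_+$, we obtain
$$\sup_{\mathcal K}H_+\le C,\qquad\sum_{n=1}^N\delta_n^2\le C\|A_h\|\,h.\tag{7}$$
In particular, **$\mathcal K$ is weakly relatively compact in $L^1$.**

### Step 4. Convergence

By (6), (7) and Cauchy–Schwarz, for $m<n$,
$$W_2(\rho^m,\rho^n)\le\sum_{j=m+1}^n(Ch+\delta_j)\le C\sqrt{t_n-t_m}.$$
Hence $W_2(\rho_h(s),\rho_h(t))\le C\sqrt{|t-s|+h}$. By the same bound and (6), all three interpolants stay within $C\sqrt h$ of $\rho^n$ on the $n$-th time interval.

By Step 2 and a diagonal argument, along a subsequence $\rho_h(t)$ converges in $W_2$ at every rational $t\in[0,T]$. Using a finite $\varepsilon$-net of rational times, we get
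$$\limsup_{h,h'\to0}\ \sup_tW_2(\rho_h(t),\rho_{h'}(t))\le C\sqrt\varepsilon\qquad\text{for every }\varepsilon>0.$$
So $\rho_h$ converges uniformly to a curve $\rho$, and the other two interpolants do too. This is assertion 2.

For fixed $t$, the values of each interpolant are weakly relatively compact in $L^1$, and their only possible limit point is $\rho(t)$. This proves that $\rho(t)\in\mathcal P_2^r$, and it proves assertion 1.

### Step 5. The equation

Fix $\varphi\in C_c^\infty([0,T]\times\mathbb R^d)$. The chain rule along the flow gives
$$\langle\varphi(t_{n+1}),\tilde\rho^{n+1}\rangle-\langle\varphi(t_n),\rho^n\rangle=\int_{t_n}^{t_{n+1}}\big\langle\partial_t\varphi+b[\rho^n]\cdot\nabla\varphi,\ \rho_h^\dagger(t)\big\rangle\,dt.$$
On this time interval, $L_h\varphi(t_{n+1})=L_0\varphi(t)+O(h)$ uniformly in $x$. So Taylor's formula at $Z_{n+1}$ and (3) give
$$\langle\varphi(t_{n+1}),\rho^{n+1}\rangle-\langle\varphi(t_{n+1}),\tilde\rho^{n+1}\rangle=\int_{t_n}^{t_{n+1}}\langle L_0\varphi,\rho_h(t)\rangle\,dt+O(h^2+\delta_{n+1}^2).$$
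Add the two identities, sum over $n$ and use (7). With $n=\lfloor t/h\rfloor$ in the integrand,
$$\langle\varphi(T),\rho_h(T)\rangle-\langle\varphi(0),\rho_0\rangle=\int_0^T\Big[\big\langle\partial_t\varphi+b[\rho^n]\cdot\nabla\varphi,\rho_h^\dagger(t)\big\rangle+\langle L_0\varphi,\rho_h(t)\rangle\Big]dt+O(h).$$
Applying (B2) twice with $\nu=\rho_h^\dagger(t)$ gives
$$\big\|b[\rho^n]-b[\rho(t)]\big\|_{L^2(\nu)}\le K\,W_2(\rho^n,\nu)+K\,W_2(\nu,\rho(t))\longrightarrow0.$$
The functions $\partial_t\varphi$, $b[\rho(t)]\cdot\nabla\varphi$ and $L_0\varphi$ are bounded. By assertion 1, the integrand therefore converges, for each $t$, to the integrand in assertion 3. It is bounded uniformly in $t$ and $h$ by (B1), so dominated convergence completes the proof. ∎

## Appendix. The mode of convergence is sharp

This appendix plays no part in the proof of Theorem 1. It shows that [ADR, Theorem 2.4] cannot be read as asserting norm convergence, or convergence of the whole family.

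**Proposition 2.** *There are data satisfying the assumptions of [ADR], with $d=5$, $T=4$, $A=0$ and $f=0$, such that:*

- *(a) $\rho_h(2)$ does not converge in $L^1$ norm along any sequence $h\to0$;*
- *(b) $\rho_h(3)$ has no narrow limit as $h\to0$.*

We use the "mix, swap, unmix" mechanism of Colombo, Crippa and Sorella [CCS], which builds on Depauw [D]; see also [EL, HT]. The non-local drift detects the artificial diffusion $hI$ and uses it to set the depth of mixing.

### A.1. Planar mixing fields

Let $e_j=(1,0)$ for even $j$ and $e_j=(0,1)$ for odd $j$. Put $\xi_j=4^je_j+4^{j+1}e_{j+1}$. For $j\ge1$, take the periodic sawtooth $g_j$ with values in $[0,2\pi4^{-j})$ such that
$$15\cdot4^{j-1}\theta+4^jg_j(\theta)\in2\pi\mathbb Z.$$
Smooth it near its jumps, keeping its period and bounds. Let $v_j(z)=g_j(z\cdot e_{j+1})e_j$. The shear $S_j=\mathrm{id}+v_j$ satisfies
$$\xi_j\cdot S_j(z)\equiv\xi_{j-1}\cdot z\pmod{2\pi}\tag{8}$$
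outside a union $B_j$ of strips. Make the strips so thin that $B_j\cap\{|z|\le6\}$ has area at most $2^{-j}/2000$.

Fix $0\le\chi\in C_c^\infty(0,1)$ with integral $1$. The function $\chi_j(t)=2^j\chi(2^j(2-t)-1)$ has integral $1$ and is supported in $(2-2^{1-j},2-2^{-j})$. Let $a_k=\pi4^{-k}e_k$ for odd $k$ and $a_k=0$ for even $k$. Define
$$V_k(t,z)=\sum_{j=1}^k\big(\chi_j(t)-\chi_j(4-t)\big)v_j(z)+\chi_{k+1}(t)a_k .$$
During $[1,2]$, its flow applies $S_1,\dots,S_k$ and then translates by $a_k$. During $[2,3]$, it applies $S_k^{-1},\dots,S_1^{-1}$. Let $V_\infty$ be the infinite sum, without the translation term.

At each time at most one term is nonzero. So these fields are smooth and divergence-free in $z$, uniformly bounded and uniformly Lipschitz in $t$. Also $\|V_k-V_\infty\|_\infty\le C2^{-k}$.

Define $V(t,\sigma,z)$ to be $V_k$ at $\sigma=2^{-k}$ and affine in $\sigma$ between these values. Extend it by $V_\infty$ for $\sigma\le0$ and by $V_1$ for $\sigma\ge\frac12$. Then $V$ is Lipschitz in $(t,\sigma)$, uniformly in $z$, and vanishes for $t\le1$.

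Let $q$ be the uniform density on $[0,\frac1{10}]^2$. On this square $\cos(\xi_0\cdot z)\ge0.8$. For $\sigma>0$, let $q^\sigma_t$ be the image of $q$ under the flow of $V(\cdot,\sigma,\cdot)$.

Under $V_k$, the density stays at most $100$ and is supported in $\{|z|\le6\}$. So (8) holds at every forward and backward shear, outside an event of probability at most $0.1$. Since $\xi_k\cdot a_k\equiv k\pi\pmod{2\pi}$ and $0.9\cdot0.8-0.1>\frac12$, we get
$$(-1)^k\big\langle\cos(\xi_0\cdot z),\,q_3^{2^{-k}}\big\rangle\ge\tfrac12.\tag{9}$$

For $2^{-m-1}<\sigma\le2^{-m}$ with $m\ge1$, the flow at time $2$ is $\Psi_\sigma\circ S_m\circ\dots\circ S_1$. Here $\Psi_\sigma$ is the flow from time $2-2^{-m}$ to time $2$. It preserves area, and $|\Psi_\sigma-\mathrm{id}|\le C2^{-m}$. Put $\zeta_\sigma=\cos(\xi_m\cdot\Psi_\sigma^{-1})$. Then
$$\langle\zeta_\sigma,q_2^\sigma\rangle\ge\tfrac12,\qquad\zeta_\sigma\overset{*}{\rightharpoonup}0\ \text{ in }L^\infty\ \text{ as }\sigma\to0.\tag{10}$$
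The first claim follows in the same way as (9). For the second, let $G\in C_c(\mathbb R^2)$. Then $G\circ\Psi_\sigma\to G$ in $L^1$, so $\int\zeta_\sigma G=\int\cos(\xi_m\cdot z)\,G(\Psi_\sigma z)\,dz\to0$ by the Riemann–Lebesgue lemma.

Choose an increasing sequence $\Lambda_k\ge k$ that bounds the Lipschitz constants of $V(t,\sigma,\cdot)$ and $\zeta_\sigma$, for all $t$ and all $\sigma\in[2^{-k-1},\frac12]$. Put $\varepsilon_k=e^{-5\Lambda_k}$.

### A.2. The data

Let $\alpha\ge0$ be smooth and $1$-periodic, with mean $1$, and zero on $[0,\frac12]$. Let $1=\lambda_1<\lambda_2<\cdots$ be integers, to be chosen below. For $y\in[j,j+1)$ with $j\ge1$, set
$$u(y)=\alpha(\lambda_jy),\qquad p(y)=2^{1-j}\,\mathbf 1\{\lambda_jy\in[0,\tfrac12]+\mathbb Z\}.$$
For $y<1$ set $u=p=0$. Then $p\le1$ is a probability density and $up=0$.

Write $x=(x_1,x_2,y,z)\in\mathbb R^3\times\mathbb R^2$, and let $\bar x_i=\langle x_i,\mu\rangle$. Define
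$$b[\mu](x)=\big(1,\ \chi(\bar x_1)u(y),\ 0,\ V(\bar x_1,\bar x_2,z)\big),\qquad\rho_0=\mathbf 1_{[-1/2,1/2]^2}(x_1,x_2)\,p(y)\,q(z).$$
Each $b[\mu]$ is bounded, locally Lipschitz and divergence-free. The means are $1$-Lipschitz in $W_2$, so (B2) holds.

The constant $K$, the second moment of $\rho_0$ and $H(\rho_0)$ are bounded independently of $(\lambda_j)$. Hence so are the constants $C$ below. Since $\|A_h\|=h$, (7) and Cauchy–Schwarz give
$$\sum_n\delta_n\le C\sqrt h.\tag{11}$$

### A.3. The drift detects $h$

By (2) with constant $\eta$, the JKO step preserves means. Thus $\rho^n$ has $\bar x_1=t_n$. For $t_n\ge1$ it has
$$\bar x_2=\sigma(h):=h\sum_{i=1}^N\chi(t_i)\langle u,\rho^i\rangle.$$
The transport step does not move $y$. By (11), the $y$-marginal of each $\rho^n$ is therefore within $C\sqrt h$ of $p$ in $W_1$. Since $u$ is bounded and continuous and $up=0$, we have $\sigma(h)\to0$.

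For a finer estimate, fix $k\ge1$ and write
$$u=u\mathbf 1_{y<k+1}+\mathbf 1_{y\ge k+1}+U',$$
where $U$ is Lipschitz and $|U|\le1/\lambda_{k+1}$. We integrate each term against $\rho^n$.

- The first term is nonnegative and $C\lambda_k$-Lipschitz, and it vanishes $p$-a.e. Its integral lies in $[0,C\lambda_k\sqrt h]$.
- The second has integral $2^{-k}+O(h^{1/4})$. To see this, bound the indicator above and below by $h^{-1/4}$-Lipschitz ramps and use $p\le1$.
- For the third, apply (2) to the field $U(y)$ in the $y$ direction. This is allowed by mollification, since $\rho^n$ has a density. It gives $h|\langle U',\rho^n\rangle|\le\delta_n/(h\lambda_{k+1})$.

Put $E=h^{1/4}+1/(\lambda_{k+1}\sqrt h)$. Using (11) and $h\sum_i\chi(t_i)=1+O(h)$, we obtain
$$-CE\le\sigma(h)-2^{-k}\le CE+C\lambda_k\sqrt h.$$

Now choose, alternately, decreasing steps $h_k\in\{4/N:N\in\mathbb N\}$ and integers $\lambda_{k+1}$ such that
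$$\lambda_kh_k^{1/4}\le\varepsilon_{k+1},\qquad\lambda_{k+1}\sqrt{h_k}\ge1/\varepsilon_k.$$
Since $\varepsilon_k=o(2^{-k})$, for large $k$ we have
$$2^{-k-1}\le\sigma(h)\le\tfrac12\quad(h_k\le h\le h_{k-1}),\qquad|\sigma(h_k)-2^{-k}|\le C\varepsilon_k.\tag{12}$$

### A.4. Conclusion

Let $q^n$ and $q_h(t)$ be the $z$-marginals of $\rho^n$ and $\rho_h(t)$. The transport step moves $q^n$ by the flow of $V(t_n,\sigma(h),\cdot)$. This is also true for $t_n<1$, where $V=0$. The JKO step then moves it by at most $\delta_{n+1}$ in $W_1$.

For $\sigma\in[2^{-k-1},\frac12]$, Grönwall's lemma therefore gives
$$W_1(q^{n+1},q^\sigma_{t_{n+1}})\le e^{\Lambda_kh}\Big(W_1(q^n,q^\sigma_{t_n})+Ch\big(h+|\sigma(h)-\sigma|\big)\Big)+\delta_{n+1}.$$
Iterating and using (11), we get
$$\sup_tW_1(q_h(t),q^\sigma_t)\le Ce^{4\Lambda_k}\big(\sqrt h+|\sigma(h)-\sigma|\big).\tag{13}$$

*Proof of (a).* For $h_k\le h\le h_{k-1}$, take $\sigma=\sigma(h)$. By (10), (12) and (13),
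$$\langle\zeta_{\sigma(h)},q_h(2)\rangle\ge\tfrac12-C\Lambda_ke^{-\Lambda_k}.$$
The right side tends to $\frac12$ as $h\to0$. If $\rho_h(2)$ converged in norm along some sequence, so would $q_h(2)$. The left side would then tend to $0$ by (10), a contradiction.

*Proof of (b).* Take $h=h_k$ and $\sigma=2^{-k}$. By (9), (12) and (13),
$$(-1)^k\langle\cos(\xi_0\cdot z),\rho_{h_k}(3)\rangle\ge\tfrac12-Ce^{-\Lambda_k}.$$
So $\rho_{h_k}(3)$ has no narrow limit. ∎
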